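\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\sL}{{\sf L}}
\begin{document}

\title{\Large\bf Corrected Regge Calculus as a Method of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of Regge calculus is studied by evaluating its equations on the squared geodesic edge lengths of a smooth vacuum spacetime. For lattice spacing $\delta$, Miller found individual residuals of order $\delta^2$ and showed that an average over a hypercubic cell is $O(\delta^3)$, with numerical evidence for $\delta^4$. It is proved here that, for every $N$, a local correction to the Regge action makes each individual equation $O(\delta^N)$. The correction depends on the edge lengths alone, vanishes to second order on flat lattices, and works on all uniformly fat four-dimensional lattices in any signature. Away from vacuum, averages of the corrected equations reproduce the Einstein tensor with the same error. The leading errors of the uncorrected equations are found in closed form. No sequence of uniformly fat lattices does better, for all vacuum metrics, than $\delta^2$ for these equations individually or $\delta^4$ for their smooth averages.
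\end{abstract}

\section{Introduction}

Regge's discretization of General Relativity \cite{Regge} describes a spacetime by the squared edge lengths of a simplicial lattice. It needs no coordinates, and its equations come from a local action. Its accuracy can be tested in the same way as that of a finite difference scheme. One takes a continuum solution, gives each edge its geodesic length, and asks how fast the discrete equations approach zero with the lattice spacing $\delta$.

Miller \cite{Miller} found that the individual Regge equations are in general of order $\delta^2$, whether or not the metric solves the Einstein equations. He showed that a weighted average over one cell of a hypercubic lattice is $O(\delta^3)$ in vacuum, and observed the rate $\delta^4$ numerically for three exact solutions. Brewin \cite{Brewin} found the same behavior of the individual equations. He also found that averages over a few edges lose their advantage when the vertices are displaced irregularly. Since matter enters the equations at order $\delta^2$, a residual $\delta^N$ corresponds to an error $\delta^{N-2}$ in the Einstein tensor. The method therefore has two shortcomings:
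\begin{enumerate}
\item The size of a single equation does not distinguish vacuum metrics from other metrics.
\item Averaging has been seen to gain only two powers of $\delta$.
\end{enumerate}

Can these be removed without adding variables, either by correcting the action or by choosing a better lattice? I will show that a correction removes both, to any order. For each $N$ there is a local action in the edge lengths whose equations are individually $O(\delta^N)$ on every vacuum metric, with no symmetry required of the lattice (Theorem \ref{thm:main}). In particular Miller's average of these equations is $O(\delta^N)$.

A better lattice removes neither shortcoming. I compute the leading errors of the ordinary Regge equations (Theorem \ref{thm:leading}) and extract from them a sum of squares. It follows that every sequence of uniformly fat lattices has an individual residual of order $\delta^2$ on some Kasner metric, and an averaged residual of order $\delta^4$ on some plane wave (Theorem \ref{thm:lower}). As in \cite{Miller}, all of these are statements about residuals. The stability of the discrete equations is not studied.

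\section{Regge Calculus}

All constructions are local, so I work in one coordinate chart. A {\it lattice of spacing $\delta$} is a triangulation of $\mathbb R^4$ whose 4-simplices have coordinate diameter at most $\delta$ and coordinate volume at least $\theta\delta^4$. The fatness $\theta>0$ is fixed throughout.

The letters $\sigma$, $F$, $t$ denote 4-simplices, tetrahedra and triangles, and $\tau$ denotes any of these. A simplex $\sigma$ has vertices $x_i$, barycentric coordinates $\lambda_i$ and coordinate volume $D_\sigma/24$. For a vector $v$ I write $v_i=d\lambda_i(v)$, so that $\sum v_i=0$ and $\sum v_ix_i=v$. Signed squared lengths $l^2_{ij}$ define the piecewise flat metric
\begin{equation}
g_l(v,v)=-\sum_{i<j}l^2_{ij}v_iv_j .
\label{eq:gl}
\end{equation}
With areas $A_t$ and deficit angles $\epsilon_t$, the Regge action and equations are
\[
S_R=\sum_tA_t\epsilon_t,\qquad
\cR_{ij}=\frac{\partial S_R}{\partial l^2_{ij}}=\sum_t\epsilon_t\frac{\partial A_t}{\partial l^2_{ij}} .
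\]
Signs are chosen so that $S_R$ corresponds to $\frac12\int R\,dV$; see \cite{Sorkin} for Lorentzian angles. Sums over the whole lattice are formal. Only their derivatives in compactly supported directions are used, and these are finite sums. The Riemann tensor has $R(a,b,a,b)\ge0$ on a sphere.

\subsection{The Action for Curved Simplices}

I need the action for a metric $\gamma$ that is smooth on each closed 4-simplex and induces the same metric on each face from both sides. Such actions are known \cite{Hayward,GN}, and a treatment by moving frames is given in \cite{GM}. The following derivation allows any signature, as well as null faces. I assume that around each triangle, in suitable piecewise affine coordinates, $\gamma$ is close to one constant metric.

Choose in each $\sigma$ a positively oriented coframe $e$, with $\gamma=\eta_{IJ}e^Ie^J$, and let $\omega$ be its connection. On $F=\sigma\cap\sigma'$ there is a unique $\Lambda\in SO(\eta)$ with $e'=\Lambda e$ on vectors tangent to $F$. It is unique because an isometry fixing a hyperplane pointwise is the identity or a reflection. For existence, note that $f\mapsto f^*\eta$ is a submersion on the injective maps $f:\mathbb R^3\to\mathbb R^4$. Its fibers have dimension six, and the six-dimensional group $SO(\eta)$ acts freely on them. Locally the fibers are therefore orbits, and $\Lambda$ depends smoothly on $e$ and $e'$.

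Define
\[
\Omega_\sigma=d\omega+\omega\wedge\omega,\qquad
\Omega_F=\Lambda^{-1}\omega'\Lambda+\Lambda^{-1}d\Lambda-\omega,\qquad
\Omega_t=-\log H_t ,
\]
where $H_t$ is the product of the $\Lambda$'s along a loop around $t$. The face $F$ is oriented as part of $\partial\sigma$. The triangle $t$, followed by the disc bounded by the loop, is positively oriented. With $\langle B\wedge X\rangle=\frac14\varepsilon_{IJKL}\,e^I\wedge e^J\wedge X^{KL}$, the action is
\[
S(\gamma)=\sum_\tau\int_\tau\langle B\wedge\Omega_\tau\rangle .
\]
It does not depend on the coframes.

The variations of the $\Omega_\tau$, denoted by dots, cancel among neighbors. Since the torsion vanishes, $B$ is covariantly closed, and $\dot\Omega_\sigma$ contributes $\int_{\partial\sigma}\langle B\wedge\dot\omega\rangle$. With $\zeta=\Lambda^{-1}\dot\Lambda$,
\[
\dot\Omega_F=\Lambda^{-1}\dot\omega'\Lambda-\dot\omega+D'\zeta ,
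\]
where $D'$ belongs to the connection $\omega+\Omega_F$, which is also torsion free on $F$. The first two terms cancel the boundary terms of $\sigma'$ and $\sigma$. The third contributes $\int_{\partial F}\langle B\wedge\zeta\rangle$. Around $t$ these contributions add up to $\int_t\langle B\wedge H_t^{-1}\dot H_t\rangle$. Every real power of $H_t$ fixes the tangent plane of $t$ pointwise, and so fixes $B$ on $t$. Hence $H_t^{-1}\dot H_t$ may be replaced here by the variation of $\log H_t$, which cancels $\dot\Omega_t$. What remains is
\begin{equation}
S'(\gamma)[\dot\gamma]=\sum_\tau\cG_\tau(\gamma)[\dot\gamma],\qquad
\cG_\tau(\gamma)[\dot\gamma]=\int_\tau\langle\dot B\wedge\Omega_\tau\rangle .
\label{eq:var}
\end{equation}
Here I take $\dot e=\frac12e\gamma^{-1}\dot\gamma$, using a fixed 4-simplex containing $\tau$.

The integrand of $\cG_\tau$ is linear in the undifferentiated $\dot\gamma$, and smooth in $\gamma$ and its first two derivatives. The 4-simplex terms are
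\[
\cG_\sigma(\gamma)[\dot\gamma]=-\frac12\int_\sigma G^{\mu\nu}\dot\gamma_{\mu\nu}\,dV ,
\]
with $G$ the Einstein tensor. They are the only terms when $\gamma$ is a smooth metric written in piecewise smooth coordinates.

For $\gamma=g_l$ only the triangles contribute. If $t$ is not null, $H_t$ is the rotation or boost by the deficit angle. The term of $t$ in $S$ is then $A_t\epsilon_t$, and
\begin{equation}
\cG_t(g_l)[\dot\gamma]=A_t\epsilon_t\times\bigl(\text{mean over $t$ of }\tfrac12\,{\rm tr}_t\,\dot\gamma\bigr).
\label{eq:hinge}
\end{equation}
Thus $S(g_l)=S_R$, extended smoothly to null triangles.

\subsection{Linearized Deficit Angles}

Let $\gamma=\gamma_0+h$, with $\gamma_0$ constant and $h$ piecewise constant, and work to first order in $h$. In an orthonormal basis of $\gamma_0$, take $e=1+\frac12h$. Then $\Lambda=1+\zeta_F$, where $\zeta_F$ is antisymmetric and $\zeta_F(Y,X)=\frac12[h](Y,X)$ for $X$ tangent to $F$. The bracket denotes the jump across $F$.

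Let $t=(ijk)$ have edge vectors $a,b$. The sum of the $\zeta_F$ around $t$ annihilates $a$ and $b$, so it is a multiple of the 2-form $U_t=\det(a,b,\cdot,\cdot)$. To find the multiple, take a vector $v$ tangent to none of the faces, and any vector $v'$. If $\nu$ is a conormal of $F$, then $v'-v\,\nu(v')/\nu(v)$ is tangent to $F$, and so
\[
\zeta_F(v,v')=\frac12[h](v,v')-\frac{\nu(v')}{2\nu(v)}[h](v,v).
\]
The first terms sum to zero around $t$. Suppose the loop enters $\sigma=(ijkmn)$ through $\lambda_n=0$ and leaves through $\lambda_m=0$, so that $U_t=D_\sigma\,d\lambda_m\wedge d\lambda_n$. The coefficient of $h_\sigma(v,v)$ in the sum of the second terms is
\[
\frac12\left(\frac{v'_m}{v_m}-\frac{v'_n}{v_n}\right)=-\frac{U_t(v,v')}{2D_\sigma v_mv_n}.
\]
Therefore
\begin{equation}
\Omega_t=c_tU_t,\qquad
c_t=\sum_{\sigma\supset t}\frac{h_\sigma(v,v)}{2D_\sigma v_mv_n},\qquad
A_t\epsilon_t=\tfrac12\mu\,\alpha_tc_t .
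\label{eq:ct}
\end{equation}
The last formula follows by contracting two $\varepsilon$ symbols, with
\[
\mu=\frac{\sqrt{|\det\gamma_0|}}{\det\gamma_0},\qquad
\alpha_t=\gamma_0(a,a)\gamma_0(b,b)-\gamma_0(a,b)^2 .
\]
The number $c_t$ depends on neither $v$ nor $\gamma_0$.

\section{A Formalism for Measuring the Order of a Lattice Action}

Several earlier approaches bear on the question. Cheeger, M\"uller and Schrader \cite{CMS} proved convergence of the Regge action with geodesic lengths on fat Riemannian lattices. Christiansen \cite{Christiansen} identified linearized deficit angles in three dimensions with a distributional curvature. Brewin and Gentle \cite{BG} observed second order convergence of discrete Kasner solutions, and Washburn and Allahyarov \cite{WA} computed a dispersion error of relative order $\delta^2$ on the hypercubic lattice.

Higher orders were obtained by Gawlik and Neunteufel \cite{GN}. For piecewise polynomial Riemannian metrics of degree $r\ge1$, they approximate the Einstein tensor to order $\delta^{r+1}$ in the weak norm $H^{-2}$. This requires variables beyond the edge lengths. Removing lattice errors by local corrections is Symanzik's idea \cite{Symanzik}. Bahr and Dittrich \cite{BD} studied improved actions for gravity, including actions built from simplices of constant curvature.

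Two ingredients below are borrowed. Fitting a metric in Riemann normal coordinates to nearby edge lengths is the basis of Brewin's smooth lattice method \cite{Brewin,BrewinRNC}, which imposes the Einstein equations directly on the fit. The curved simplices are those of Karcher \cite{Karcher}. Their distortion is estimated in \cite{DGW}, and a semi-Riemannian version appears in \cite{PMJ}.

\subsection{Evaluating Lattice Equations on a Smooth Metric}
\label{sec:scale}

Let $g$ be a smooth metric on an open subset of $\mathbb R^4$, and let $l^2(x,x')$ be the signed squared geodesic distance between nearby points. Lattice equations are evaluated at $l^2_{ij}(g)=l^2(x_i,x_j)$. All estimates are for small $\delta$ on a fixed compact set. They are uniform over lattices of fatness $\theta$.

For a smooth symmetric tensor $h$ of compact support, define the average
\begin{equation}
\langle\cR\rangle_h=\delta^4\sum_{(ij)}\left(\frac1{\delta^2}\,\frac{d}{dr}\Big|_{r=0}l^2_{ij}(g+rh)\right)\cR_{ij},
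\label{eq:avg}
\end{equation}
and likewise for other lattice equations. There are $O(\delta^{-4})$ terms with bounded weights. These are Miller's weights, with a smooth window in place of a single hypercube.

Near a vertex $x_0$ I will use {\it rescaled units}. The coordinates are $y=(x-x_0)/\delta$, and the metric is divided by $\delta^2$, so that its components are $g_{\mu\nu}(x_0+\delta y)$. Actions and squared lengths are both divided by $\delta^2$, and the equations are unchanged.

A lattice neighborhood of bounded rescaled size has one of finitely many combinatorial types, and its vertex positions range over a compact set. Each local quantity below is a smooth function of these positions, of $x_0$, $y$ and $r$, and of $\delta$, including $\delta=0$. By Taylor's theorem, if it is $O(\delta^p)$ for all values of the other parameters, then it is so uniformly, and so are its derivatives in $y$ and $r$.

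\subsection{Geodesic Simplices}

For a point of $\sigma$ with barycentric coordinates $\lambda$, let $\kappa(\lambda)$ be the nearby stationary point of
\[
x\longmapsto\sum_i\lambda_i\,l^2(x,x_i).
\]
In rescaled units at $\delta=0$ this point is $\sum\lambda_ix_i$, and the Hessian is nondegenerate. The implicit function theorem therefore defines $\kappa$ in any signature, and $\kappa$ differs from the identity by $O(\delta)$ in $C^1$ on each simplex.

On a face, $\kappa$ depends only on the vertices of that face. Hence it is a piecewise smooth homeomorphism. It sends edges to affinely parametrized geodesics and commutes with isometries. Put
\begin{equation}
w=\kappa^*g-g_l,\qquad l^2=l^2(g).
\label{eq:w}
\end{equation}
On each $\sigma$, written in barycentric coordinates, $w$ depends only on the isometry class of the metric with its five marked points. Its restriction to a face depends only on the vertices of the face, and its restriction to an edge is zero.

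For $g_r=g+rh$ we have $\partial_r(\kappa_r^*g_r)=\kappa^*(h+{\cal L}_Yg)$ at $r=0$. The vector field $Y=(\partial_r\kappa_r)\circ\kappa^{-1}$ is Lipschitz and has compact support. Equation (\ref{eq:var}) and the contracted Bianchi identity give
\begin{equation}
S'(\kappa^*g)[\partial_r(\kappa_r^*g_r)]=-\frac12\int G^{\mu\nu}h_{\mu\nu}\,dV .
\label{eq:EH}
\end{equation}

\section{An Action of Arbitrary Order}

The Regge action misses the tensor $w$. I will show that $w$ can be recovered to any order from the edge lengths nearby.

\begin{theorem}
\label{thm:main}
Fix $N\ge3$ and a compact set $\cK$ of nondegenerate symmetric matrices of one signature. There is an action $S_N=S_R+\sum_\tau Q_\tau$, defined for nearly flat edge lengths, whose equations $\cE_{ij}=\partial S_N/\partial l^2_{ij}$ have the following properties.
\begin{enumerate}
\item[(a)] Each $Q_\tau$ is a smooth function, homogeneous of degree one, of the squared lengths within a bounded number of edges of $\tau$. The bound depends only on $N$ and $\theta$. The function involves no coordinates, background metric or value of $\delta$. It vanishes with its first derivatives when those lengths are flat.
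\item[(b)] If $g$ is a vacuum metric with values in the interior of $\cK$, then for every edge
\[
\cE_{ij}=O(\delta^N).
\]
\item[(c)] If $g$ is any smooth metric with values in the interior of $\cK$, then
\[
\langle\cE\rangle_h=-\frac{\delta^2}2\int G^{\mu\nu}h_{\mu\nu}\,dV+O(\delta^N).
\]
\end{enumerate}
\end{theorem}

By (c), the corrected equations cannot all be $o(\delta^2)$ on an open set where $G\ne0$. They therefore separate vacuum metrics from all others by $N-2$ powers of $\delta$.

\subsection{Fitting a Metric to the Edge Lengths}

Let $\cN$ be the finite-dimensional space of polynomial symmetric tensors $h$ of degree less than $N$ with
\[
h(0)=0,\qquad h_{\mu\nu}(y)y^\nu=0 .
\]
It is invariant under linear changes of coordinates. For a vertex $a$, let the patch $\Pi_a$ consist of the 4-simplices having a vertex at most $L$ edges from $a$. Choose a 4-simplex $\sigma_a$ containing $a$.

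A {\it model} of $\Pi_a$ is a triple $z=(\gamma_0,h,p)$. Here $\gamma_0$ is a constant metric, $h\in\cN$, and $p$ assigns positions to the vertices of $\Pi_a$, with $a$ at the origin and the other vertices of $\sigma_a$ at the unit vectors. Call the model {\it flat} if $h=0$ and $(\gamma_0,p)$ arises, by an affine change of coordinates, from a patch of a lattice with a constant metric in $\cK$.

For a model near a flat one, let $\Psi(z)$ list the squared geodesic distances of $\gamma_0+h$ along the edges of $\Pi_a$. The map $\Psi$ commutes with rescaling the metric. Up to this rescaling, the flat models form a compact set.

\begin{lemma}
If $L$ is large enough, depending only on $N$ and $\theta$, then $\Psi$ is injective on flat models and $d\Psi$ is injective at each of them.
\end{lemma}

\noindent{\it Proof.} The lengths of $\sigma_a$ determine $\gamma_0$. Suppose two flat models have the same lengths and agree on one simplex. On an adjacent simplex they differ by an orientation preserving isometry that fixes the common face, so they agree there too. The patch is connected through faces, which proves the first claim.

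For the second, use affine coordinates in which the patch lies in a lattice of unit spacing, with $a$ at the origin. The patch contains a ball $B_\rho$ whose radius tends to infinity with $L$. Let $\sL$ be the linearized curvature operator,
\[
(\sL h)_{\mu\alpha\nu\beta}=\tfrac12\bigl(\partial_\alpha\partial_\nu h_{\mu\beta}+\partial_\mu\partial_\beta h_{\alpha\nu}-\partial_\mu\partial_\nu h_{\alpha\beta}-\partial_\alpha\partial_\beta h_{\mu\nu}\bigr).
\]
For $h\in\cN$ homogeneous of degree $j$, differentiating $h_{\mu\nu}y^\nu=0$ gives
\[
(\sL h)_{\mu\alpha\nu\beta}\,y^\alpha y^\beta=-\tfrac12j(j+1)h_{\mu\nu}.
\]
Thus $\sL$ is injective on $\cN$, and pairing $\sL h$ with finitely many test tensors supported in $B_1$ defines a norm on $\cN$. Integrating these pairings by parts shows that
\begin{equation}
\sup_{B_\rho}|h|\le C_1\sup_{B_\rho}|h-h'|
\label{eq:norm}
\end{equation}
for $\rho=1$, whenever $h\in\cN$ and $h'$ is bounded with $\sL h'=0$ as a distribution in $B_\rho$. By dilation the same constant serves for every $\rho$.

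Now let $(\dot\gamma_0,h,\dot p)$ lie in the kernel of $d\Psi$. Let $X$ be the piecewise affine vector field with vertex values $\dot p$. Let $Ih$ be the piecewise constant tensor such that $(Ih)(b,b)$ is the mean of $h(b,b)$ along each edge with edge vector $b$. This mean is the first variation of the squared geodesic length, so
\[
\dot\gamma_0+Ih+{\cal L}_X\gamma_0=0\qquad\text{on }\Pi_a .
\]
Hence $\sL(Ih)=0$ in $B_\rho$. The interpolation $I$ is bounded on fat simplices and reproduces constants. Since $h$ has bounded degree, for $\rho\ge1$ we get
\[
\sup_{B_\rho}|h-Ih|\le C_2\sup_{B_{2\rho}}|\partial h|\le\frac{C_3}{\rho}\sup_{B_\rho}|h| .
\]
For $\rho>C_1C_3$, inequality (\ref{eq:norm}) forces $h=0$. Since $X=0$ on $\sigma_a$, also $\dot\gamma_0=0$. Then $X$ is a Killing field on each simplex. A Killing field vanishing on a hyperplane is zero, so $X=0$ on the whole patch. \hfill$\Box$

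\medskip
A map that is injective on a compact set, and has injective derivative there, embeds a neighborhood of that set. Thus the lengths of nearly flat models form a submanifold. Given nearly flat lengths $l^2$, let $z_a(l^2)$ be the nearly flat model that minimizes
\[
\sum_{(ij)\subset\Pi_a}\bigl(\Psi_{ij}(z)-l^2_{ij}\bigr)^2 .
\]
By the tubular neighborhood theorem it is unique and depends smoothly on $l^2$, and $z_a(\Psi(z))=z$. All neighborhoods can be taken invariant under rescaling. In Theorem \ref{thm:main}, ``nearly flat'' means that the lengths of every patch lie in a sufficiently small fixed neighborhood of this kind.

\subsection{The Corrected Action}

For each $\sigma$ containing $a$, let $w_{a,\sigma}$ be the tensor (\ref{eq:w}) of the model $z_a(l^2)$, in the barycentric coordinates of $\sigma$. Different vertices have different models in different coordinates, but the five tensors $w_{a,\sigma}$ live on the same simplex and can be added. Define
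\begin{equation}
\hat w\big|_\sigma=\sum_{a\in\sigma}\lambda_a\,w_{a,\sigma},\qquad
S_N(l^2)=S(g_l+\hat w).
\label{eq:SN}
\end{equation}
On a face $F$ only the vertices $a\in F$ contribute, and each $w_{a,\sigma}$ induces the same tensor on $F$ from both sides. Therefore $g_l+\hat w$ is a metric of the kind considered in section 2.1. Its squared edge lengths are exactly $l^2_{ij}$.

By (\ref{eq:var}), $S_N=S_R+\sum_\tau Q_\tau$ with
\begin{equation}
Q_\tau=\int_0^1\cG_\tau(g_l+s\hat w)[\hat w]\,ds .
\label{eq:Q}
\end{equation}
This is a smooth local function of the squared lengths, homogeneous of degree one. Its integrand is bilinear in $\hat w$ and $\Omega_\tau(g_l+s\hat w)$. For flat lengths the fitted models are flat, so both factors vanish. This proves (a). In particular flat lattices remain exact solutions, and their vertices can still be displaced freely.

\subsection{The Individual Equations}

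Let $l^2=l^2(g)$, and use rescaled units. Introduce Riemann normal coordinates of $g$ at $a$, with the other vertices of $\sigma_a$ at the unit vectors. Let $p$ be the vertex positions in these coordinates, and let $\gamma_0+h$ be the Taylor polynomial of the metric of degree $N-1$. By the Gauss lemma, $h\in\cN$.

The model $z=(\gamma_0,h,p)$ is within $O(\delta)$ of a flat one. Its metric differs from the true metric by $O(\delta^N)$ on the patch, with all derivatives. Hence $l^2=\Psi(z)+O(\delta^N)$, and so $z_a(l^2)=z+O(\delta^N)$. Since (\ref{eq:w}) is invariant under isometries, each $w_{a,\sigma}$ equals $w+O(\delta^N)$. The $\lambda_a$ sum to one, and therefore
\begin{equation}
g_l+\hat w=\kappa^*g+O(\delta^N).
\label{eq:key}
\end{equation}
By section \ref{sec:scale}, this also holds for derivatives within each simplex and for derivatives along a family $g+rh$.

The tensor $\phi_{ij}=\partial(g_l+\hat w)/\partial l^2_{ij}$ is bounded and is supported on a bounded number of simplices. Equations (\ref{eq:var}) and (\ref{eq:key}) give
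\begin{equation}
\cE_{ij}=S'(g_l+\hat w)[\phi_{ij}]=S'(\kappa^*g)[\phi_{ij}]+O(\delta^N).
\label{eq:edge}
\end{equation}
The first term on the right is $-\frac12\int G^{\mu\nu}(\kappa_*\phi_{ij})_{\mu\nu}\,dV$, which is zero in vacuum. This proves (b).

\subsection{The Averaged Equations}

Return to the original units and insert (\ref{eq:edge}) into (\ref{eq:avg}). The remainders contribute $O(\delta^N)$. By the chain rule and the $r$-derivative of (\ref{eq:key}),
\[
\sum_{(ij)}(\partial_rl^2_{ij})\,\phi_{ij}=\partial_r(g_l+\hat w)=\partial_r(\kappa_r^*g_r)+O(\delta^N).
\]
All terms here are supported in a fixed compact set. Equation (\ref{eq:EH}) now gives (c), and Theorem \ref{thm:main} is proved.

\section{Leading Errors of the Uncorrected Equations}

In this section $g$ and its Riemann tensor $R$ are evaluated at a vertex of the simplex concerned. For a triangle $t$ with edge vectors $a,b$, write
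\[
R(t)=R(a,b,a,b),\qquad M_t(g)=g(a,a)+g(b,b)+g(a-b,a-b).
\]

\subsection{Second Order Results}

In normal coordinates with central metric $\gamma_0$, points at distance $O(\delta)$ from the origin satisfy the standard expansion (see \cite{Miller})
\begin{equation}
l^2(x,x')=\gamma_0(x-x',x-x')-\tfrac13R(x,x',x,x')+O(\delta^5).
\label{eq:dist}
\end{equation}
Passing to normal coordinates changes the rescaled vertex positions by $O(\delta)$, which does not affect leading terms. By (\ref{eq:gl}) and (\ref{eq:ct}), the leading deficit of $t$ is given by
\begin{equation}
c_t(R)=\sum_{\sigma\supset t}\frac1{6D_\sigma v_mv_n}\sum_{(ab)\subset\sigma}v_av_b\,R(x_a,x_b,x_a,x_b).
\label{eq:cR}
\end{equation}
Here $m,n$ are the vertices of $\sigma$ outside $t$, and positions are measured from a vertex of $t$. Since $A_t^2$ is proportional to $\alpha_t$ and $\partial\alpha_{ijk}/\partial l^2_{ij}=\gamma_0(x_i-x_k,x_j-x_k)$, it follows that
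\begin{equation}
\cR_{ij}=\frac\mu4\,E_{ij}(g,R)+O(\delta^3),\qquad
E_{ij}(g,R)=\sum_kc_{ijk}(R)\,g(x_i-x_k,x_j-x_k).
\label{eq:second}
\end{equation}
Here and below, null triangles are included by continuity. Note that $E_{ij}$ is bilinear in $g$ and $R$.

\subsection{Fourth Order Results}

To compute $w$ at a point $x=\sum\lambda_ix_i$, center normal coordinates at $\kappa(\lambda)$. To leading order the vertices are at $z_i=x_i-x$. Differentiate the stationarity condition for $\kappa$ in a direction $v$, using (\ref{eq:dist}). To leading order this gives
\[
\gamma_0(d\kappa(v)-v,\cdot)=\tfrac13\sum_i\lambda_iR(\cdot,z_i,v,z_i).
\]
Together with (\ref{eq:gl}), we obtain
\[
w(v,v)=\tfrac23\sum_i\lambda_iR(v,z_i,v,z_i)-\tfrac13\sum_{i<j}v_iv_jR(z_i,z_j,z_i,z_j)+O(\delta^3).
\]
On a $d$-simplex with its centroid at the origin, the means of $\lambda_i$, $x$ and $x\otimes x$ are $1/(d+1)$, $0$ and $\sum x_i\otimes x_i/((d+1)(d+2))$. For tangent vectors $v$, the mean of the leading term is therefore
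\begin{equation}
\bar w(v,v)=\frac{2d+3}{3(d+1)(d+2)}\sum_iR(v,x_i,v,x_i)-\frac13\sum_{i<j}v_iv_jR(x_i,x_j,x_i,x_j).
\label{eq:wbar}
\end{equation}
On a triangle, $\sum g(x_i,x_i)=M_t/3$, $\sum_{i<j}\langle d\lambda_i,d\lambda_j\rangle=-M_t/(2\alpha_t)$ and $R(x_i,x_j,x_i,x_j)=R(t)/9$. Hence
\begin{equation}
\tfrac12\,{\rm tr}_t\,\bar w=\frac12\left(\frac7{108}+\frac1{54}\right)\frac{R(t)M_t}{\alpha_t}=\frac{R(t)M_t}{24\,\alpha_t}.
\label{eq:area}
\end{equation}
This is the classical relative area excess of a small geodesic triangle.

As in (\ref{eq:Q}),
\[
S(\kappa^*g)-S_R=\sum_\tau\int_0^1\cG_\tau(g_l+sw)[w]\,ds .
\]
In rescaled units $w=O(\delta^2)$, so the second $s$-derivative of each integrand is $O(\delta^6)$. The trapezoid rule is therefore accurate to that order. At $s=0$ only triangles contribute, and at $s=1$ only 4-simplices. By (\ref{eq:hinge}), (\ref{eq:ct}) and (\ref{eq:area}), the leading part of $S_R-S(\kappa^*g)$ is
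\begin{equation}
\Delta(g)=-\frac1{96}\sum_t\mu\,c_t(R)\,R(t)\,M_t(g)+\frac14\sum_\sigma V_\sigma\,G^{\mu\nu}\bar w_{\mu\nu}.
\label{eq:Delta}
\end{equation}
Here $V_\sigma=\sqrt{|\det g|}\,D_\sigma/24$, and $\bar w$ is (\ref{eq:wbar}) with $d=4$.

In the original units each term of (\ref{eq:Delta}) is $O(\delta^6)$. Each remainder, together with its $r$-derivative, is $O(\delta^7)$. Since $\langle\cR\rangle_h=\delta^2\,\partial_rS_R$, equation (\ref{eq:EH}) gives the following result.

\begin{theorem}
\label{thm:leading}
For every smooth metric, the individual Regge equations satisfy (\ref{eq:second}), and their averages satisfy
\[
\langle\cR\rangle_h=-\frac{\delta^2}2\int G^{\mu\nu}h_{\mu\nu}\,dV+\delta^2\frac d{dr}\Big|_{r=0}\Delta(g+rh)+O(\delta^5).
\]
The middle term is $O(\delta^4)$.
\end{theorem}

By (\ref{eq:key}), the same calculation shows that the correction $\sum Q_\tau$ begins with $-\Delta$ on the lengths of a smooth metric.

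\section{Lower Bounds for All Lattices}

Neither (\ref{eq:second}) nor (\ref{eq:Delta}) has an evident sign, so one might hope to cancel them by a suitable lattice. This cannot be done for all vacuum metrics at once.

\begin{theorem}
\label{thm:lower}
Take any sequence of lattices of fixed fatness with $\delta\to0$.
\begin{enumerate}
\item[(a)] There are a constant $\rho$ and affine coordinates for the Kasner metric with exponents $(\frac23,\frac23,-\frac13)$ such that $\limsup\delta^{-2}\max|\cR_{ij}|>0$. The maximum is over the edges within $\rho\delta$ of the origin.
\item[(b)] There are a vacuum plane wave and a smooth compactly supported tensor $h$ such that $\limsup\delta^{-4}|\langle\cR\rangle_h|>0$.
\end{enumerate}
\end{theorem}

\subsection{Identities on One Simplex}

In this section all algebraic lattice quantities refer to the lattices rescaled to unit spacing. A {\it splitting} is a system of linear coordinates $(y^1,y^2,y^3,z)$ with unit Jacobian. Write $u=y^1$ and $v=\partial_z$. Let $y_i\in\mathbb R^3$ be the projection of $x_i$, and put $u_{ij}=u_j-u_i$. In each 4-simplex, $\sum v_i=0$ and $\sum v_iy_i=0$. Therefore
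\[
Z_\sigma=\sum_iv_i\,y_i\otimes y_i,\qquad \psi_\sigma=\sum_iv_iu_i^2
\]
do not depend on the origin.

Every simplex has $\psi_\sigma\ne0$ for some splitting: take $(u_i)=(0,1,2,0,0)$ and $(v_i)=(1,-2,1,0,0)$. By compactness there are finitely many splittings and a constant $c_0>0$ such that
\begin{equation}
\sum_{\rm splittings}D_\sigma\psi_\sigma^2\ge c_0
\label{eq:pos}
\end{equation}
for every simplex of fatness $\theta$. After a small perturbation of the splittings, no $v_i$ vanishes in any of the countably many simplices of the sequence.

Fix a splitting. For a symmetric contravariant tensor $P$ on $\mathbb R^3$, define a curvature tensor $R_P$, linear in $P$, by
\[
R_{p\otimes p}(a,b,a,b)=\det(p,a,b)^2 ,
\]
with $a,b$ projected to $\mathbb R^3$. For $p=\sum p_iy_i$ with $\sum p_i=0$, and similarly for $p'$, put
\[
q_\sigma(p,p')=\sum_i\frac{p_ip'_i}{v_i}.
\]
The $p_i$ are unique up to adding a multiple of the $v_i$, which does not change $q_\sigma$. I claim that
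\begin{equation}
c_{ijk}(R_P)=-\frac16\sum_{\sigma\supset(ijk)}D_\sigma\,v_iv_jv_k\;q_\sigma\cdot P ,
\label{eq:cP}
\end{equation}
where the dot denotes contraction. By (\ref{eq:cR}) it suffices to show that
\[
\sum_{a<b}v_av_b\det(p,y_a,y_b)^2=-D_\sigma^2\,v_0v_1v_2v_3v_4\;q_\sigma(p,p).
\]
The left side is $({\rm adj}\,Z_\sigma)(p,p)$ by the Cauchy--Binet formula, so it does not depend on the origin. Both sides are quadratic in $p$, and it is enough to compare them on edges. Take $y_0=0$ and $p=y_1$. For $\{a,b,c\}=\{2,3,4\}$, Cramer's rule gives $\det(y_1,y_a,y_b)=\pm D_\sigma v_c$. The left side is then
\[
D_\sigma^2\,v_2v_3v_4(v_2+v_3+v_4)=-D_\sigma^2\,v_2v_3v_4(v_0+v_1),
\]
which is the right side.

Three sums over the edges of $\sigma$ will be needed:
\begin{gather}
\sum_{i<j}(v_i+v_j)u_{ij}^2=5\psi_\sigma,\qquad
\sum_{i<j}v_iv_ju_{ij}^4=3\psi_\sigma^2,
\label{eq:s12}\\
\sum_{i<j}v_iv_ju_{ij}^2\sum_{k\ne i,j}(u_{ij}^2+u_{ik}^2+u_{jk}^2)=8\psi_\sigma^2 .
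\label{eq:s3}
\end{gather}
To check them, choose the origin so that $\sum u_i=0$, expand, and use $\sum v_i=\sum v_iu_i=0$. The inner sum in (\ref{eq:s3}) equals $u_{ij}^2+5(u_i^2+u_j^2)+2\sum_ku_k^2$. These three parts contribute $3\psi_\sigma^2$, $5\psi_\sigma^2$ and $0$.

\subsection{Kasner Metric}

Consider
\[
ds^2=-dT^2+T^{4/3}(dX_1^2+dX_2^2)+T^{-2/3}dX_3^2 .
\]
Let $\cW$ be the linear span of the tensors $g\otimes R$ at the origin, over all affine coordinate systems centered at an event with $T=1$. It is spanned by finitely many of them. Suppose that (a) fails. Then (\ref{eq:second}) shows that, for each $\rho$, the linear functionals $E_{ij}$ tend to zero on $\cW$, uniformly over the edges in the ball $B_\rho$.

Fix a splitting and a positive definite form $\gamma$ in the $y$ variables. Take $T=1+\varepsilon z$, and let the $X_A$ be $\gamma$-orthonormal linear functions of $y$. As $\varepsilon\to0$, the tensor $g\otimes R$ tends to $\gamma\otimes R_P$, where $P$ is a nonzero multiple of ${\rm diag}(1,1,-2)$ in the $X$ axes. The rotations of this $P$ span the traceless tensors. Hence $\gamma\otimes R_P\in\cW$ whenever $\gamma$ is positive definite and $\gamma\cdot P=0$.

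These products $\gamma\otimes P$ span the whole kernel of the contraction $\gamma\otimes P\mapsto\gamma\cdot P$. Indeed, a functional annihilating them has the form $(A\gamma)\cdot P$, with $A$ linear and $A\gamma$ parallel to $\gamma$ on an open set. Such an $A$ is a scalar.

For an edge put $p=y_j-y_i$, and let $\odot$ denote the symmetrized product. Define
\[
J_{ij}=2u_{ij}^2\,E_{ij}(du^2,R_{p\otimes p})-u_{ij}^3\sum_{A=1}^3E_{ij}(du\odot dy^A,R_{p\odot\partial_A}).
\]
This is the value of $E_{ij}$ on a bounded tensor whose contraction is $2u_{ij}^4-2u_{ij}^4=0$. That tensor lies in $\cW$, so $J_{ij}\to0$ uniformly in $B_\rho$.

On the other hand, $\sum_kv_k\,\gamma(y_i-y_k,y_j-y_k)=\gamma\cdot Z_\sigma$ for any form $\gamma$ in the $y$ variables. Equation (\ref{eq:cP}) thus gives
\[
E_{ij}(\gamma,R_P)=-\frac16\sum_{\sigma\supset(ij)}D_\sigma\,v_iv_j\,(q_\sigma\cdot P)(\gamma\cdot Z_\sigma).
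\]
We have $v_iv_j\,q_\sigma(p,p)=v_i+v_j$. Also $Z_\sigma du=\sum v_au_ay_a$, so $q_\sigma(p,Z_\sigma du)=u_{ij}$. Therefore
\[
J_{ij}=-\frac16\sum_{\sigma\supset(ij)}D_\sigma\left[2\psi_\sigma(v_i+v_j)u_{ij}^2-v_iv_ju_{ij}^4\right].
\]
Sum over the edges in $B_\rho$ and over the splittings. By (\ref{eq:s12}), a simplex inside the ball contributes $-\frac76D_\sigma\psi_\sigma^2$ for each splitting. The $O(\rho^3)$ simplices meeting the boundary contribute bounded amounts. By (\ref{eq:pos}) the total is at most $-c\rho^4+C\rho^3$, with $c>0$ and $C$ independent of the lattice. For large $\rho$ this contradicts $J_{ij}\to0$, which proves (a).

\subsection{Plane Waves}

Fix a splitting, and now let $A,B\in\{2,3\}$. Take any constant symmetric matrix $H_{AB}$ with negative determinant, and a positive definite $\gamma_{AB}$ with $\gamma^{AB}H_{AB}=0$. For $\beta=0,1$ put
\[
g_0=2\,du\,dz+\beta\,du^2+\gamma_{AB}\,dy^Ady^B,\qquad
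g=g_0+\varepsilon f(u)H_{AB}y^Ay^B\,du^2 .
\]
For every $f$ this is an exact vacuum plane wave. Its Riemann tensor is $\varepsilon fW$, where the only independent components of $W$ are $W_{uAuB}=-H_{AB}$. Thus $W=R_P$ with $P=-{\rm adj}\,H$ in the plane of $\partial_2,\partial_3$.

Write (\ref{eq:Delta}) as $\Delta=\delta^6\sum_\tau\Delta_\tau(g;R,R)$. Each $\Delta_\tau$ is a symmetric bilinear form in the curvature, with coefficients that are smooth in $g$, uniformly over the lattices. Theorem \ref{thm:leading} gives
\[
\delta^{-4}\langle\cR\rangle_h=2\varepsilon\,\delta^4\sum_\tau f\,\Delta_\tau(g_0;W,\sL h)+O(\varepsilon^2)+O(\delta).
\]
Fields are evaluated at the original position of $\tau$, and the $O(\varepsilon^2)$ is uniform in $\delta$. Suppose that (b) fails. Letting $\delta\to0$ and then $\varepsilon\to0$, we find
\begin{equation}
\delta^4\sum_\tau f\,\Delta_\tau(g_0;W,\sL h)\to0
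\label{eq:lin}
\end{equation}
for all $f$ and $h$.

Let $\chi\ge0$ be a nonzero smooth function of compact support, and put $h_0=\chi H_{AB}\,dy^Ady^B$. Since $\sL$ has second order, the derivatives of $\chi$ cancel in the combination
\[
\sL(u^2h_0)-2u\,\sL(uh_0)+u^2\,\sL h_0=\chi W .
\]
Three instances of (\ref{eq:lin}) therefore give $\delta^4\sum_\tau\chi\,\Delta_\tau(g_0;W,W)\to0$. The 4-simplex terms vanish, because $W$ has zero Ricci tensor. The triangle terms depend on $\beta$ only through $M_t(g_0)$. Subtracting the cases $\beta=1$ and $\beta=0$ gives $\Phi_\delta(P,P)\to0$, where
\[
\Phi_\delta(P,P')=\delta^4\sum_t\chi\,c_t(R_P)\,R_{P'}(t)\,M_t(du^2).
\]
This holds on an open set of symmetric $2\times2$ tensors $P$, so the whole symmetric part of $\Phi_\delta$ tends to zero. With $P_{AB}=\partial_A\odot\partial_B$, it follows that
\begin{equation}
\Phi_\delta(P_{22},P_{33})+\Phi_\delta(P_{33},P_{22})-2\Phi_\delta(P_{23},P_{23})\to0 .
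\label{eq:comb}
\end{equation}

For $t=(ijk)$ put $p=u_{jk}y_i+u_{ki}y_j+u_{ij}y_k$. Its components are $(0,p^2,p^3)$, and
\[
R_{P_{22}}(t)=(p^3)^2,\qquad R_{P_{33}}(t)=(p^2)^2,\qquad R_{P_{23}}(t)=-p^2p^3 .
\]
The left side of (\ref{eq:comb}) is therefore $\delta^4\sum_t\chi\,c_t(R_{p\otimes p})M_t(du^2)$. By (\ref{eq:cP}),
\[
c_t(R_{p\otimes p})=-\frac16\sum_{\sigma\supset t}D_\sigma\bigl(v_iv_ju_{ij}^2+v_iv_ku_{ik}^2+v_jv_ku_{jk}^2\bigr).
\]
Collect the terms by 4-simplices, across which $\chi$ varies by $O(\delta)$, and use (\ref{eq:s3}). The left side of (\ref{eq:comb}) becomes
\[
-\frac43\,\delta^4\sum_\sigma\chi\,D_\sigma\psi_\sigma^2+O(\delta).
\]
By (\ref{eq:pos}), its sum over the splittings stays below a negative constant as $\delta\to0$. This contradiction proves (b).

\section{Conclusions}

With geodesic edge lengths, the ordinary Regge equations have vacuum residuals $O(\delta^2)$ individually and $O(\delta^4)$ in smooth averages. No choice of uniformly fat lattices raises either exponent for all vacuum metrics. The limitation comes from treating each simplex as flat, since the neighboring edge lengths determine its curved shape to any order. Inserting that shape gives the local action (\ref{eq:SN}), whose equations are individually $O(\delta^N)$.

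The price is a wider stencil, and I have not tried to find the smallest patch size $L$. Convergence of solutions of the corrected equations at the corresponding rate would also require a stability estimate, which is not given here.

\begin{thebibliography}{99}
\bibitem{Regge} T. Regge, Nuovo Cimento {\bf 19} (1961) 558.
\bibitem{Miller} M. A. Miller, {\it Regge calculus as a fourth order method in numerical relativity}, Class. Quantum Grav. {\bf 12} (1995) 3037, gr-qc/9502044.
\bibitem{Brewin} L. Brewin, {\it Is the Regge calculus a consistent approximation to General Relativity?}, Gen. Rel. Grav. {\bf 32} (2000) 897, gr-qc/9502043.
\bibitem{Sorkin} R. Sorkin, {\it Time-evolution problem in Regge calculus}, Phys. Rev. D {\bf 12} (1975) 385.
\bibitem{Hayward} G. Hayward, {\it Gravitational action for spacetimes with nonsmooth boundaries}, Phys. Rev. D {\bf 47} (1993) 3275.
\bibitem{GN} E. S. Gawlik and M. Neunteufel, {\it Finite element approximation of the Einstein tensor}, arXiv:2310.18802.
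\bibitem{GM} E. S. Gawlik and J. McKee, {\it On the curvature of Regge metrics}, arXiv:2510.25027.
\bibitem{CMS} J. Cheeger, W. M\"uller and R. Schrader, {\it On the curvature of piecewise flat spaces}, Commun. Math. Phys. {\bf 92} (1984) 405.
\bibitem{Christiansen} S. H. Christiansen, {\it On the linearization of Regge calculus}, arXiv:1106.4266.
\bibitem{BG} L. C. Brewin and A. P. Gentle, {\it On the convergence of Regge calculus to general relativity}, gr-qc/0006017.
\bibitem{WA} J. Washburn and E. Allahyarov, {\it Birefringent gravitons in Lorentzian Regge calculus on the Kuhn lattice}, arXiv:2612.04408.
\bibitem{Symanzik} K. Symanzik, Nucl. Phys. B {\bf 226} (1983) 187.
\bibitem{BD} B. Bahr and B. Dittrich, {\it Improved and perfect actions in discrete gravity}, arXiv:0907.4323.
\bibitem{BrewinRNC} L. Brewin, {\it Riemann normal coordinates, smooth lattices and numerical relativity}, gr-qc/9701057.
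\bibitem{Karcher} H. Karcher, {\it Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. {\bf 30} (1977) 509.
\bibitem{DGW} S. W. von Deylen, D. Glickenstein and M. Wardetzky, {\it Distortion estimates for barycentric coordinates on Riemannian simplices}, arXiv:1610.01168.
\bibitem{PMJ} P. Pihajoki, M. Mannerkoski and P. H. Johansson, {\it Barycentric interpolation on Riemannian and semi-Riemannian spaces}, arXiv:1907.09487.
\end{thebibliography}

\end{document}
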